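\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The corner term for the free massless Dirac operator]{The corner term in the Szeg\H{o}-type asymptotics and in the entanglement entropy for the free massless Dirac operator}
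\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the regularised Fermi projection of the free massless Dirac operator at Fermi energy zero, restricted to a large polytope in $\R^d$, $d\ge2$. We prove a Szeg\H{o}-type expansion which consists of $d$ powers of the scaling parameter, a logarithmic term, a constant and a remainder tending to zero. It holds for every Lipschitz polytope and for a class of test functions which contains all smooth functions vanishing at zero and all R\'enyi entropy functions. The logarithmic coefficient is a sum of vertex contributions and does not depend on the regularisation. This term was previously established for cubes and polynomials of degree at most three. For polygons we also show that its coefficient is strictly negative for the von Neumann entropy and for all R\'enyi indices below one.
\end{abstract}

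\maketitle

\section{Introduction}

Szeg\H{o}-type asymptotics describe the spectrum of a Toeplitz or Wiener--Hopf operator which is truncated to a growing region. In the continuum one takes a Fourier multiplier $\Op(a)$ on $\R^d$, a bounded set $\Lambda$ with dilates $\Lambda_L:=L\Lambda$ and a test function $g$ with $g(0)=0$, and asks for the behaviour of
\begin{equation}\label{intro-trace}
\tr g(T_L),\qquad T_L:=\one_{\Lambda_L}\Op(a)\one_{\Lambda_L},
\end{equation}
as $L\to\infty$.

If the symbol and the boundary are smooth and $g$ is analytic, \eqref{intro-trace} has a full expansion in decreasing powers of $L$ \cite{Wid85}. For domains with flat faces this expansion terminates. Dietlein \cite{Die} for cubes and Pfirsch \cite{Pfi} for polygons showed that, for rapidly decaying kernels and regular $g$, the trace is a polynomial in $L$ up to a vanishing error. If the symbol jumps across a hypersurface, the volume term is instead followed by a term of order $L^{d-1}\log L$. This is the Widom--Sobolev formula \cite{Wid82,Sob13}.

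Much of the interest in \eqref{intro-trace} comes from the entanglement entropy of free fermions, where $g$ is one of the R\'enyi functions
\begin{equation}\label{renyi}
\eta_\gamma(t):=\frac{\log\big(t^\gamma+(1-t)^\gamma\big)}{1-\gamma}\quad(\gamma>0,\ \gamma\neq1),\qquad \eta_1(t):=-t\log t-(1-t)\log(1-t).
\end{equation}
In general these are only H\"older continuous at $0$ and $1$. The two-term formulae have been extended to such functions, see \cite{LSS,Sob19} and the recent article \cite{KL}. For Wiener--Hopf operators in dimension $d\ge2$ we know of no earlier expansion of the entropy beyond the second term.

The Fermi projection of the massless Dirac operator at Fermi energy zero lies between the smooth and the discontinuous case, since its symbol is singular at a single point. For $d\geq2$ its entanglement entropy grows at most like the area \cite{BM}, and an area law was proved for $d=3$ in \cite{FLS}. The physics literature predicts a further term of order $\log L$, which is produced by the corners of $\Lambda$ and is insensitive to the ultraviolet regularisation. Casini, Huerta and Leitao \cite{CHL} computed it for polygons by path-integral methods, and trihedral corners were studied numerically in \cite{Bed}.

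The closest rigorous result is due to Bollmann \cite{Bol}. For a cube and entire $g$ he obtained the terms of order $L^d,\dots,L$ with a remainder $O(\log L)$. He expected an expansion
\begin{equation}\label{expected}
\tr g(T_L)=\sum_{m=0}^{d-1}A_mL^{d-m}+W\log L+o(\log L)
\end{equation}
with $W$ independent of the regularisation, and proved it, with error $O(1)$, for polynomials of degree at most three. Other analytic functions and the entropy functions were left open.

In the present article we prove that
\begin{equation}\label{intro-result}
\tr g(T_L)=\sum_{m=0}^{d-1}A_mL^{d-m}+W\log L+A_d+o(1)
\end{equation}
in every dimension $d\ge2$ and for every Lipschitz polytope, convex or not. The test function may be analytic, smooth, or any of the functions \eqref{renyi}. For cubes, $W$ is given by Bollmann's formula for all these test functions, so \eqref{expected} holds. For polygons we show that $W<0$ if $g=\eta_\gamma$ with $\gamma\le1$.

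The proof does not require a diagonalisation of the operator on a cone, which was the obstacle in \cite{Bol}. We write $g$ as a superposition of the functions $\log(1-t/z)$ and differentiate the resulting determinants with respect to $L$. Differential identities are a familiar tool for Toeplitz determinants, see e.g.\ \cite{DIK}. Here the homogeneity of the Dirac symbol makes the derivative fall on the regularisation alone, and it becomes the integral of a local density. We show that this integral is a polynomial in $L$ up to a small error. The constant term of this polynomial is the logarithmic coefficient.

The main difficulty is uniformity as $z$ approaches $0$ or $1$. To reach every R\'enyi index we may lose only an arbitrarily small power of the distance $s$ to these points, whereas each commutator with a cut-off function costs a fixed power of $s$. We overcome this with the dilation and rotation symmetry of the Dirac operator, which converts derivatives along a face into derivatives along faces of higher dimension. By induction, any number of derivatives along the faces can be bounded at the cost of one fixed power of $s$. Interpolation then makes this power as small as we wish.

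The article is organised as follows. Section \ref{sec-results} contains the setting and the results. Section \ref{sec-resolvent} collects bounds for the resolvent. In Section \ref{sec-loc} we prove the localisation estimate which is the core of the argument. In Section \ref{sec-local} we expand the local density and deduce \eqref{intro-result}. Section \ref{sec-coeff} treats the logarithmic coefficient for cubes and polygons.

\section{Preliminaries and main results}\label{sec-results}

\subsection{The free massless Dirac operator}
Let $d\ge2$ and let $\alpha_1,\dots,\alpha_d$ be Hermitian $n\times n$-matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}$. All operators act on $L^2(\R^d)\otimes\C^n$. The negative spectral projection of the Dirac operator $-\ii\sum_j\alpha_j\partial_j$ is the Fourier multiplier with symbol
\[
\cD(\xi):=\frac12\Big(1-\sum_{j=1}^d\alpha_j\frac{\xi_j}{|\xi|}\Big).
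\]
A \emph{regularisation} is a function $\psi(\xi)=\varphi(|\xi|)$, where $\varphi\in C^\infty(\R)$ is non-increasing, equals $1$ on $(-\infty,0]$ and vanishes for large arguments. This includes the functions $\psi^{(b)}$, $b\ge0$, of \cite{Bol}. For $h\ge0$ and measurable $\Omega\subseteq\R^d$ we set
\[
X_h:=\Op\big(\psi(h\,\cdot)\cD\big),\qquad T^h_\Omega:=\one_\Omega X_h\one_\Omega .
\]
Then $0\le T^h_\Omega\le1$, and $T^{rh}_{r\Omega}$ is unitarily equivalent to $T^h_\Omega$ by a dilation. If $h>0$ and $\Omega$ is bounded, the eigenvalues of $T_\Omega^h$ decay faster than any power, because $X_h$ has a smooth kernel.

The skew-adjoint generators of rotations
\begin{equation}\label{rot}
x_j\partial_l-x_l\partial_j+\tfrac12\alpha_j\alpha_l,\qquad j\ne l,
\end{equation}
commute with the Dirac operator, and hence with $X_h$. The derivatives of order $j$ of the symbol of $X_h$ are $O(|\xi|^{-j})$ uniformly in $h$. Therefore its convolution kernel $K_h$ satisfies, see \cite[Ch.~VI, \S4.4]{Ste},
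\begin{equation}\label{kernel}
|\partial^\beta K_h(x)|\le C_\beta|x|^{-d-|\beta|},\qquad x\ne0,\ h\ge0 .
\end{equation}

We write $\mu_1\ge\mu_2\ge\dots$ for singular values, and $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the Hilbert--Schmidt norm. Balls are denoted by $B_r(x)$, and $B_r:=B_r(0)$. We use two classical facts. The first is the Landau--Kolmogorov inequality
\begin{equation}\label{LK}
\|f^{(j)}\|_{L^\infty(I)}\le C_N\|f\|_{L^\infty(I)}^{1-j/N}\|f^{(N)}\|_{L^\infty(I)}^{j/N},\qquad 0\le j\le N,
\end{equation}
on a line or half-line $I$. The second concerns a trace-class operator on an open set with a continuous kernel $K$. Its trace is the integral of $\tr_{\C^n}K(x,x)$, and the $L^1$-norm of this function is at most the trace norm \cite{Bri}.

\subsection{Polytopes and test functions}
A finite family of affine hyperplanes cuts $\R^d$ into open \emph{chambers}. A set $\Omega$ is \emph{polyhedral} if it is the interior of the closure of a union of such chambers. It is a \emph{polytope} if it is bounded and non-empty. It is a \emph{cone} if the hyperplanes can be chosen to contain the origin; this includes $\emptyset$ and $\R^d$.

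Near any point $x$, a polyhedral set $\Omega$ coincides with $x+\Gamma_x(\Omega)$ for a unique cone $\Gamma_x(\Omega)$, the \emph{tangent cone}. Only finitely many tangent cones occur. We call $\Omega$ \emph{Lipschitz} if each of its tangent cones $\Gamma$ satisfies
\begin{equation}\label{lip}
\Gamma+[0,\infty)e\subseteq\Gamma\quad\text{for $d$ linearly independent vectors $e$.}
\end{equation}
This is the usual condition that $\Omega$ is locally a Lipschitz epigraph. It holds for all convex polytopes and for all polygons bounded by disjoint simple closed curves.

For a cone $\Gamma$ we define
\[
E(\Gamma):=\{v:\Gamma+\R v=\Gamma\},\qquad k(\Gamma):=\dim E(\Gamma),\qquad F_\Gamma(\Omega):=\{x:\Gamma_x(\Omega)=\Gamma\}.
\]
The tangent cone of $\Gamma$ at $x$ is invariant under $E(\Gamma)+\R x$. Hence $F_\Gamma(\Gamma)=E(\Gamma)$, and all other tangent cones of $\Gamma$ have a larger value of $k$. It follows that $F_\Gamma(\Omega)$ is a finite union of flat pieces of dimension $k(\Gamma)$. We denote its $k(\Gamma)$-dimensional measure by $\mathrm dS$ and its total measure by $|F_\Gamma(\Omega)|$. Sums over $\Gamma$ run over the non-empty tangent cones. For a convex polytope the corresponding sets $F_\Gamma$ are the relatively open faces. The \emph{vertices} of $\Omega$ are the points $V$ with $k(\Gamma_V(\Omega))=0$.

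Put $p(t):=t(1-t)$. Let $\cG$ be the set of all $g\in C([0,1])\cap C^\infty((0,1))$ with $g(0)=0$ for which there is $q\in(0,1]$ such that
\begin{equation}\label{class}
|g^{(j)}(t)|\le C_j\,p(t)^{q-j},\qquad j\ge1,\ 0<t<1 .
\end{equation}
Let $\cG_{\rm an}$ consist of those $g\in\cG$ which, for some $c>0$ and $q\in(0,1]$, extend holomorphically to $\{x+\ii y:0<x<1,\ |y|<c\,p(x)\}$ with $|g'(x+\ii y)|\le Cp(x)^{q-1}$. Every $\eta_\gamma$ lies in $\cG_{\rm an}$, with any $q<\min(\gamma,1)$.

\subsection{Main results}

\begin{thm}\label{thm-main}
Let $\Lambda\subset\R^d$ be a Lipschitz polytope, $\psi$ a regularisation and $g\in\cG$. Then there are numbers $A_0,\dots,A_d$ and $W(\Lambda;g)$ such that
\begin{equation}\label{main}
\tr g\big(\one_{\Lambda_L}\Op(\psi\cD)\one_{\Lambda_L}\big)=\sum_{m=0}^{d-1}A_mL^{d-m}+W(\Lambda;g)\log L+A_d+R(L),
\end{equation}
where, as $L\to\infty$,
\begin{enumerate}[\rm(i)]
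\item $R(L)=O((\log L)^{-N})$ for every $N$;
\item $R(L)=O(L^{-\delta})$ for some $\delta>0$ if $g\in\cG_{\rm an}$, in particular if $g=\eta_\gamma$, $\gamma>0$;
\item $R(L)=O(L^{-1+\epsilon})$ for every $\epsilon>0$ if $g$ is entire.
\end{enumerate}
Moreover,
\begin{equation}\label{structure}
A_m=\sum_{k(\Gamma)=d-m}a(\Gamma;g,\psi)\,|F_\Gamma(\Lambda)|\quad(m<d),\qquad W(\Lambda;g)=\sum_{V\ \mathrm{vertex}}\mathfrak w(\Gamma_V(\Lambda);g),
\end{equation}
where $a$ and $\mathfrak w$ depend only on the displayed arguments and on the Dirac matrices. In particular, $W(\Lambda;g)$ does not depend on $\psi$.
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item The leading term is $A_0L^d=\tr[\one_{\Lambda_L}g(\Op(\psi\cD))\one_{\Lambda_L}]$. For $g=\eta_\gamma$ this term is subtracted in the definition of the entanglement entropy, cf.\ \cite{FLS}. The other terms of \eqref{main} thus form the expansion of that entropy.
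\item The proof uses the monotonicity of $\varphi$, which is also assumed in \cite{Bol}. The Lipschitz condition enters only through Lemma \ref{lem-sob}. We do not claim that the error bounds are optimal.
\end{enumerate}
\end{rem}

For cubes, the formula which Bollmann found for polynomials of degree at most three remains valid in the whole class $\cG$. For $\cM\subseteq\{1,\dots,d\}$ let $H_\cM:=\{x:x_j>0\text{ for all }j\notin\cM\}$.

\begin{thm}\label{thm-cube}
Let $g\in\cG$. The operator
\[
\Op(\cD)_g:=\sum_{\cM\subseteq\{1,\dots,d\}}(-1)^{|\cM|}g\big(\one_{H_\cM}\Op(\cD)\one_{H_\cM}\big)
\]
has a smooth kernel $K_g$ on $(0,\infty)^d\times(0,\infty)^d$. With $S^{d-1}_+:=S^{d-1}\cap(0,\infty)^d$ we have
\[
W\big((0,2)^d;g\big)=2^d\int_{S_+^{d-1}}\tr_{\C^n}K_g(y,y)\dd y,
\]
and the integral converges absolutely.
\end{thm}

In the plane, the logarithmic term of the entropy is present for every polygon.

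\begin{thm}\label{thm-sign}
Let $d=2$ and $0<\gamma\le1$. There is a strictly positive function $\mathfrak a_\gamma$ on $(0,2\pi)\setminus\{\pi\}$ with $\mathfrak a_\gamma(\vartheta)=\mathfrak a_\gamma(2\pi-\vartheta)$ such that every Lipschitz polygon $\Lambda$ with interior angles $\vartheta_V$ satisfies
\[
W(\Lambda;\eta_\gamma)=-\sum_{V\ \mathrm{vertex}}\mathfrak a_\gamma(\vartheta_V)<0 .
\]
\end{thm}

\begin{rem}
Theorems \ref{thm-main} and \ref{thm-sign} confirm the form and the sign of the corner term predicted in \cite{CHL}. We do not derive the expression given there for the corner function in terms of nonlinear differential equations. We also do not determine the sign for $\gamma>1$ or $d\ge3$.
\end{rem}

\section{Estimates for the resolvent}\label{sec-resolvent}

Let $z$ range over a bounded subset of $\C\setminus[0,1]$. We measure its position by
\[
s:=\min\{1,|z|,|1-z|\},\qquad \theta:=\pi-|\arg(1-1/z)|\in(0,\pi].
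\]
Thus $[0,1]$ is seen from $z$ under the angle $\pi-\theta$. Powers of $\theta$ will be harmless, whereas powers of $s$ have to be counted. We therefore write
\[
a\lesssim b\ \text{ if }\ a\le Cb,\qquad\qquad a\preceq b\ \text{ if }\ a\le C\theta^{-M}b .
\]
The constants $C$ and $M$ may depend on the fixed sets, cut-off functions and exponents in a statement. They do not depend on $z$, on $h$, on the functions being estimated or on running indices. They depend on $\varphi$ only through upper bounds for its derivatives and for the radius of $\supp\psi$.

\subsection{Basic bounds}
Choose $\omega=\omega(z)$ with $|\omega|=1$ such that $-\omega z$ and $\omega(1-z)$ have the arguments $\pm(\pi-\theta)/2$, in some order. For $t\in[0,1]$ we have $t-z=(1-t)(-z)+t(1-z)$. Hence $\operatorname{Re}\omega(t-z)=\sin(\theta/2)\big((1-t)|z|+t|1-z|\big)$, and
\begin{equation}\label{sector}
|\arg\omega(t-z)|\le\frac{\pi-\theta}2,\qquad |t-z|\ge\frac\theta\pi\max\{s,p(t)\}.
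\end{equation}
We define
\[
G_\Omega=G_\Omega^h(z):=\one_\Omega(T^h_\Omega-z)^{-1}\one_\Omega .
\]
Its adjoint is $G^h_\Omega(\bar z)$. We also need the symbols
\begin{equation}\label{b12}
b_1:=p(\psi)^{1/2}\cD,\qquad b_2:=-p(\psi)^{-1/2}(\xi\cdot\nabla\psi)\cD,
\end{equation}
which are set to zero where $p(\psi)=0$.

\begin{lem}\label{lem-basic}
The symbols $b_1,b_2$ are smooth, have compact support and vanish at the origin. For all $N\in\N$ and $\epsilon>0$ we have, uniformly in $\Omega$, $h\geq 0$ and $t\in\R$,
\[
\|G^h_\Omega\|\preceq s^{-1},\qquad \|\partial_t^NG_\Omega^{he^t}\|\preceq s^{-2},\qquad \big\|\Op(b_1(h\,\cdot))\,G_\Omega^h\Op(b_2(h\,\cdot))\big\|\preceq s^{-\epsilon}.
\]
\end{lem}

\begin{proof}
Apply \eqref{LK} to $\varphi$ on $[r,\infty)$ and to $1-\varphi$ on $(-\infty,r]$. By monotonicity this gives
\begin{equation}\label{flat}
|\varphi^{(j)}(r)|\lesssim p(\varphi(r))^{1-\epsilon},\qquad j\ge1,\ 0<\epsilon<1 .
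\end{equation}
Consequently $p(\varphi)^{1/2}$, $\varphi'p(\varphi)^{-1/2}$ and all their derivatives are $O(p(\varphi)^{1/2-\epsilon})$ on the interval $\{0<\varphi<1\}\subset(0,\infty)$. Their extensions by zero are smooth and vanish to infinite order at $0$. This proves the claims about $b_1$ and $b_2$.

The first bound follows from \eqref{sector}. Let $S:=|X_h-z|^{1/2}$ and $u=G_\Omega f$. By \eqref{sector},
\[
\sin(\theta/2)\|Su\|^2\le|\langle u,(X_h-z)u\rangle|=|\langle u,f\rangle|\le\|Su\|\,\|S^{-1}f\| .
\]
Hence $\|SG_\Omega S\|\preceq1$. On the range of $\cD(\xi)$ the symbol of $S$ equals $|\psi(h\xi)-z|^{1/2}$. Since $|b_i|\lesssim p(\psi)^{1/2-\epsilon}$, \eqref{sector} yields $\|S^{-1}\Op(b_i(h\,\cdot))\|\preceq s^{-\epsilon}$ for all small $\epsilon>0$. This gives the third bound.

For the second bound we may take $t=0$. The derivative is a linear combination of products $G_\Omega X^{(j_1)}G_\Omega\cdots X^{(j_l)}G_\Omega$ with $l\le N$, where $X^{(j)}:=\partial_t^jX_{he^t}|_{t=0}$ and $j\ge1$. By \eqref{flat} and \eqref{sector} we have $\|S^{-1}X^{(j)}S^{-1}\|\preceq s^{-1/N}$ and $\|S^{-1}\|^2\preceq s^{-1}$. Inserting $SS^{-1}$ between all factors proves the claim.
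\end{proof}

\subsection{Sobolev regularity of local solutions}
Let $O\subseteq\R^d$ be open. We call $u\in L^2(\R^d)\otimes\C^n$ an \emph{$\Omega$-solution in $O$} if
\[
u=0\ \text{ a.e.\ on }O\setminus\Omega,\qquad (X_h-z)u=0\ \text{ a.e.\ on }O\cap\Omega .
\]
These functions form a closed subspace, which depends on $\Omega$ only through $\Omega\cap O$. It contains $G_\Omega f$ if $f$ vanishes on $O$. If $\Omega\cap O=\Omega'\cap O$, it contains $(G_\Omega-G_{\Omega'})f$ for every $f$. For an $\Omega$-solution $u$ in $O$ and $\phi\in C_c^\infty(O)$, the function $\phi u$ vanishes outside $\Omega$, and $(X_h-z)\phi u=[X_h,\phi]u$ on $\Omega$. Thus
\begin{equation}\label{cut}
\phi u=G_\Omega[X_h,\phi]u .
\end{equation}

From now on we fix $\lambda\in(0,1)$ and put $\sigma:=\lambda\theta/(2\pi)$. The next lemma is a fractional variant of the Rellich argument for Lipschitz domains, cf.\ \cite{JK}: we test the equation with a one-sided derivative in a transversal direction.

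\begin{lem}\label{lem-sob}
Let $\Omega$ be a Lipschitz polyhedral set and $\phi\in C_c^\infty(O)$. Every $\Omega$-solution $u$ in $O$ satisfies $\|\phi u\|_{H^\sigma}\preceq s^{-1}\|u\|$.
\end{lem}

\begin{proof}
By a partition of unity and a translation we may assume that $\Omega$ is a cone $\Gamma$ satisfying \eqref{lip}. The symbol $a$ of $X_h$ obeys $(1+|\xi|)|a(\xi)-a(\xi')|\lesssim1+|\xi-\xi'|$. In momentum space, $[X_h,\phi]$ has a multiple of $(a(\xi)-a(\xi'))\hat\phi(\xi-\xi')$ as its kernel. Hence it is bounded from $L^2$ to $H^1$, uniformly in $h$. By \eqref{cut} it remains to prove $\|G_\Gamma f\|_{H^\sigma}\preceq s^{-1}\|f\|_{H^\sigma}$.

Let $e$ be as in \eqref{lip}. For $0<\epsilon<1$ set
\[
m_\epsilon(\xi):=\Big(\frac{1+\ii\, e\cdot\xi}{1+\ii\epsilon\, e\cdot\xi}\Big)^{2\sigma}.
\]
This is a bounded holomorphic function of $e\cdot\xi$ in the lower half-plane. By the Paley--Wiener theorem and \eqref{lip}, $\Op(m_\epsilon)$ preserves the functions supported in $\Gamma$. For $v:=G_\Gamma f$ we therefore have
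\[
\langle\Op(m_\epsilon)v,(X_h-z)v\rangle=\langle\Op(m_\epsilon)v,f\rangle .
\]
Since $|\arg m_\epsilon|\le\pi\sigma=\lambda\theta/2$, \eqref{sector} implies
\[
\operatorname{Re}\big(\omega\,\overline{m_\epsilon}\,(t-z)\big)\ge\sin\big((1-\lambda)\theta/2\big)\frac{\theta s}\pi|m_\epsilon|,\qquad t\in[0,1].
\]
As $0\le a(\xi)\le1$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\big\||m_\epsilon|^{1/2}\hat v\big\|\preceq s^{-1}\big\||m_\epsilon|^{1/2}\hat f\big\|
\]
uniformly in $\epsilon$. We let $\epsilon\to0$ and sum over $d$ linearly independent vectors $e$.
\end{proof}

\section{Localisation in position space}\label{sec-loc}

This section is devoted to the following theorem. Its essential feature is that the power of $s$ does not depend on $N$.

\begin{thm}\label{thm-loc}
Let $\Omega$ and $\Omega'$ be Lipschitz polyhedral sets which coincide in the open set $O$. Let $\phi\in C_c^\infty(O)$ and $\Delta:=G^h_\Omega-G^h_{\Omega'}$. Then, for every $N\in\N$ and uniformly in $h\ge0$,
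\[
\mu_j(\phi\Delta)\preceq s^{-d-2}j^{-N},\qquad \|\phi\Delta\phi\|_{H^{-\sigma}\to H^\sigma}\preceq s^{-2}.
\]
\end{thm}

Let $\cH$ be a finite family of hyperplanes through the origin and let $\Gamma$ be, up to a null set, a union of its chambers. Let $E:=\bigcap_{H\in\cH}H$, with $E=\R^d$ if $\cH$ is empty. We call $m:=d-\dim E$ the \emph{rank} of $\cH$ and write $x=x'+x''\in E\oplus E^\perp$. To account for the non-locality of $X_h$ we use
\[
u^\sharp:=\mathsf Mu+|X_hu|,
\]
where $\mathsf M$ is the Hardy--Littlewood maximal operator. Then $|u|\le u^\sharp$ a.e.\ and $\|u^\sharp\|\lesssim\|u\|$. Theorem \ref{thm-loc} rests on the following regularity along $E$.

\begin{prop}\label{prop-tan}
Let $\cH$ have rank $m$, and let $v\in E$ and $N\in\N$. Every $\Gamma$-solution $u$ in $B_1$ satisfies
\[
\|\partial_v^Nu\|_{L^2(B_{1/2})}\preceq s^{-m-2}\|u^\sharp\|_{L^2(B_1)} .
\]
\end{prop}

We argue by induction on $m$. In Sections \ref{subsec-trans} and \ref{subsec-tan} we fix $\cH$ of rank $m$ and assume the proposition for all smaller ranks. For $m=0$ nothing is assumed.

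\subsection{Weighted derivatives transversal to $E$}\label{subsec-trans}
Let $m\ge1$. We first transfer the induction hypothesis to balls of arbitrary position and size.

\begin{lem}\label{lem-ball}
There is $c=c(\cH)\in(0,1)$ with the following property. Let $\cH'\subset\cH$ have rank less than $m$, and let $v$ lie in all hyperplanes of $\cH'$. If $B_r(x)$ meets no hyperplane of $\cH\setminus\cH'$ and $u$ is a $\Gamma$-solution in $B_r(x)$, then, uniformly in $x$ and $r$,
\[
r^N\|\partial_v^Nu\|_{L^2(B_{cr}(x))}\preceq s^{-m-1}\|u^\sharp\|_{L^2(B_r(x))}.
\]
\end{lem}

\begin{proof}
There is $C_0\ge1$ such that the distance from a point to the intersection of any subfamily of $\cH$ is at most $C_0$ times the largest distance to its members. Put $r_j:=(8C_0)^{-j}r$. For some $j\in\{0,\dots,|\cH|\}$, no hyperplane has its distance to $x$ in $(r_{j+1},r_j]$. The hyperplanes at distance at most $r_{j+1}$ then have a common point $x_0$ with $|x-x_0|\le r_j/8$. If there are none, we take $x_0=x$.

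Now $B_{r_j/2}(x_0)\subset B_r(x)$, and every hyperplane of $\cH$ which meets this ball contains $x_0$ and belongs to $\cH'$. In this ball, $\Gamma$ thus coincides with one of finitely many cones with apex $x_0$, each defined by a subfamily of $\cH'$. We translate and rescale the ball to $B_1$, which only changes $h$, and apply the induction hypothesis. Since $B_{r_j/8}(x)\subseteq B_{r_j/4}(x_0)$, the claim follows.
\end{proof}

We sum these estimates over a dyadic decomposition, as is customary for elliptic problems in domains with corners \cite{Kon}. Write each $H\in\cH$ as the kernel of a linear form $\ell$ of norm one. A \emph{basis} is a linearly independent $m$-tuple $(\ell_1,\dots,\ell_m)$ of these forms. It defines coordinates $y_j=\ell_j(x)$ on $E^\perp$. We have $\partial_{y_j}=\partial_{v_j}$, where $v_1,\dots,v_m\in E^\perp$ is the dual basis.

A basis is \emph{adapted} to a point $x\notin\bigcup\cH$ if it minimises $|\ell_1(x)\cdots\ell_m(x)|$ among all bases. If $\ell(v_j)\ne0$, then replacing $\ell_j$ by $\ell$ gives another basis. An adapted basis therefore satisfies
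\begin{equation}\label{adapted}
|\ell(x)|\ge|\ell_j(x)|\qquad\text{whenever }\ell(v_j)\ne0 .
\end{equation}
Fix $\tau>1$. A \emph{cell} is a set
\[
Q=\{x\in\R^d:\ \tau^{i_j}\le\pm\ell_j(x)\le\tau^{i_j+1},\ j=1,\dots,m\},\qquad i\in\Z^m,
\]
with any choice of the signs, which contains a point $x^Q$ to which the basis is adapted. The cells cover $\R^d\setminus\bigcup\cH$. Define $Q^*$ in the same way with the intervals $[\tau^{i_j-1},\tau^{i_j+2}]$. The sets $Q^*$ have bounded overlap. For $x\in Q^*$ and every $\ell$, \eqref{adapted} gives
\begin{equation}\label{compar}
|\ell(x)-\ell(x^Q)|\le(\tau^2-1)\sum_j|\ell(v_j)|\,|\ell_j(x^Q)|\le\tfrac12|\ell(x^Q)|,
\end{equation}
provided that $\tau$ is close enough to $1$, which we assume.

Finally, let $\Theta:=x''\cdot\nabla_{x''}$. We take the realisation for which $\Theta+m/2$ generates the unitary group of dilations in $x''$. For every basis, $\Theta=\sum_jy_j\partial_{y_j}$. For $m=0$ we put $\Theta:=0$.

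\begin{lem}\label{lem-cells}
Let $\phi\in C_c^\infty(O)$ and $N\in\N$. Every $\Gamma$-solution $u$ in $O$ satisfies
\begin{equation}\label{cells}
\Big(\sum_Q\sum_{|\beta|\le N}\|y^\beta\partial_y^\beta(\phi u)\|^2_{L^2(Q)}\Big)^{1/2}\preceq s^{-m-1}\|u\|,
\end{equation}
where $y$ denotes the coordinates belonging to $Q$. Moreover, $\phi u$ lies in the domain of $\Theta^N$, and $\|\Theta^N(\phi u)\|\preceq s^{-m-1}\|u\|$.
\end{lem}

\begin{proof}
Let $v\notin E$. The hyperplanes of $\cH$ which contain $v$ form a family of rank less than $m$. Let $D_v(x)$ be the distance from $x$ to the union of the others, and put
\[
r(x):=\tfrac12\min\{1,D_v(x),\dist(x,\R^d\setminus O)\}.
\]
Lemma \ref{lem-ball} applies to $B_{r(x)}(x)$ whenever $r(x)>0$. On this ball the function $r$ lies between $r(x)/2$ and $3r(x)/2$. We square the estimate, multiply it by $r(x)^{-d}$ and integrate over $x$. By Fubini's theorem, $\|r^N\partial_v^Nu\|_{L^2(\{r>0\})}\preceq s^{-m-1}\|u^\sharp\|$. Since $D_v\lesssim r$ on $\supp\phi$, the Leibniz rule gives
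\begin{equation}\label{pure}
\|D_v^l\,\partial_v^l(\phi u)\|_{L^2(\{D_v>0\})}\preceq s^{-m-1}\|u\|,\qquad l\le N .
\end{equation}

By \eqref{adapted} and \eqref{compar} we have $D_{v_j}\ge|y_j|/3$ on $Q^*$. Furthermore, pure derivatives control mixed ones:
\[
\sum_{|\beta|\le N}\|y^\beta\partial_y^\beta f\|^2_{L^2(Q)}\lesssim\sum_{j=1}^m\sum_{l\le N}\|y_j^l\partial_{y_j}^lf\|^2_{L^2(Q^*)}.
\]
Indeed, rescaling each $y_j$ reduces this to $i=0$. There it follows from Plancherel's theorem in $y$, after multiplication by a function of $y$ which is supported in $Q^*$ and equals $1$ near $Q$. Summing over the cells and using \eqref{pure} for the finitely many dual vectors, we obtain \eqref{cells}.

In particular, the distributions $\Theta^l(\phi u)$, $l\leq N$, on $\R^d\setminus\bigcup\cH$ are square integrable, with the asserted bound. The space $C_c^\infty(\R^d\setminus\bigcup\cH)$ is dense and invariant under dilations in $x''$, so it is a core for $\Theta$. Hence $\phi u$ lies in the domain of $\Theta^N$.
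\end{proof}

\subsection{Derivatives along $E$}\label{subsec-tan}
Now let $m\ge0$. The next lemma is the step in which the symmetries of the Dirac operator are essential.

\begin{lem}\label{lem-off}
Let $\chi_1,\chi_2\in C_c^\infty(\R^d)$ have disjoint supports, and let $v\in E$ and $N\in\N$. Then
\[
\|\chi_1\partial_v^NG_\Gamma\chi_2\|\preceq s^{-m-2}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: Reduction.} For every $f$, the function $u=G_\Gamma\chi_2f$ is a $\Gamma$-solution near $\supp\chi_1$, and $\|u\|\preceq s^{-1}\|f\|$. The hyperplanes through a point outside $E$ have rank less than $m$. So if $\supp\chi_1$ does not meet $E$, the claim follows from Lemma \ref{lem-ball} and a finite covering. If $\supp\chi_2$ does not meet $E$, we take adjoints and use that $G_\Gamma$ commutes with translations along $E$.

By a partition of unity we may assume that the diameters of the two supports are less than a quarter of their distance. If both meet $E$, then $w:=x'-y'$ stays away from zero for $x\in\supp\chi_1$ and $y\in\supp\chi_2$. It remains to treat this case.

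\emph{Step 2: Transversal derivatives.} Let $Y(t):=\chi_1G_\Gamma^{he^t}\chi_2$. Lemmas \ref{lem-cells} and \ref{lem-basic} give, for every $l$ and uniformly in $t\in\R$,
\[
\|\Theta^lY(t)\|+\|\Theta^lY(t)^*\|+\|\partial_t^lY(t)\|\preceq s^{-m-2}.
\]
Let $\Pi_i$, $i\ge0$, be the spectral projection of $|\Theta+m/2|$ for the interval $[2^i-1,2^{i+1}-1)$. Then $\|\Pi_iY(t)\Pi_j\|\preceq s^{-m-2}2^{-l\max(i,j)}$. Applying \eqref{LK} in the variable $t$ to the matrix elements of this operator, we get
\[
\|\Pi_i\partial_t^cY(t)\Pi_j\|\preceq s^{-m-2}2^{-l\max(i,j)/2}
\]
for all $c,l\in\N_0$. Summing over $i$ and $j$ with $l$ large yields
\begin{equation}\label{mixed}
\|\Theta^a\,\partial_t^cY(t)\,\Theta^b\|\preceq s^{-m-2},\qquad a,b,c\in\N_0 .
\end{equation}

Let $\mathsf G(t,x,y)$ be the distributional kernel of $G_\Gamma^{he^t}$, and put $\mathcal L:=\Theta_x+\Theta_y+\partial_t$. The bound \eqref{mixed} also holds if $\chi_1$ and $\chi_2$ are replaced by their iterated $\Theta$-derivatives. By the Leibniz rule, the operator with kernel
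\begin{equation}\label{Lkernel}
\chi_1(x)\chi_2(y)\,\mathcal L^i\mathsf G(t,x,y)
\end{equation}
therefore has norm $\preceq s^{-m-2}$, for each fixed $i\in\N_0$.

\emph{Step 3: Symmetries.} Choose orthonormal coordinates such that $E=\R^k\times\{0\}$. This replaces the $\alpha_j$ by matrices with the same anti-commutation relations. The operator $G_\Gamma$ commutes with translations along $E$ and with the rotations generated by \eqref{rot} for $j,l\le k$. Moreover, dilations give $e^{dr}\mathsf G(t+r,e^rx,e^ry)=\mathsf G(t,x,y)$ for $r\in\R$. For $j,l\le k$ we obtain $(\partial_{x_l}+\partial_{y_l})\mathsf G=0$ and
\[
(w_j\partial_{x_l}-w_l\partial_{x_j})\mathsf G=-\tfrac12[\alpha_j\alpha_l,\mathsf G],\qquad w\cdot\nabla_{x'}\mathsf G=-(\mathcal L+d)\mathsf G,
\]
where the bracket is the commutator of matrices. Combining these identities gives
\begin{equation}\label{ward}
|w|^2\partial_{x_l}\mathsf G=-w_l(\mathcal L+d)\mathsf G-\frac12\sum_{j\le k}w_j[\alpha_j\alpha_l,\mathsf G].
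\end{equation}

The operator $\mathcal L$ commutes with $\partial_{x_l}$ for $l\le k$, with functions of $w$ and with constant matrices. Hence \eqref{ward} also holds for $\mathcal L^i\mathsf G$ in place of $\mathsf G$. By induction on $N$,
\[
(v\cdot\nabla_x)^N\mathsf G=\sum_{i=0}^Nc_{i}(w)\,\mathcal L^i\mathsf G\qquad\text{on }\{w\ne0\}.
\]
Here the $c_i$ are smooth functions with values in the linear maps on $\C^{n\times n}$, and they do not depend on $z$ or $h$. After multiplication by $\chi_1(x)\chi_2(y)$ we may replace them by functions in $C_c^\infty(E)$. By Fourier inversion, multiplying a kernel by a scalar function $c(x'-y')$ increases the operator norm at most by a constant times $\|\hat c\|_{L^1}$. The bound for \eqref{Lkernel} thus proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tan}]
Let $\phi\in C_c^\infty(B_{7/8})$ equal $1$ on $B_{3/4}$, and let $\zeta\in C_c^\infty(B_{1/8})$ equal $1$ near $0$. Put $u_0:=\one_{B_1}u$ and $u_\infty:=u-u_0$. Let $X'$ denote convolution with $(1-\zeta)K_h$. Then $[X_h,\phi]u=f_1+f_2$, where
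\[
f_1(x):=\int(\zeta K_h)(x-y)\big(\phi(y)-\phi(x)\big)u_0(y)\dd y,\qquad f_2:=[X',\phi]u_0-\phi X_hu_\infty .
\]
By \eqref{kernel} we have $\|f_1\|\lesssim\|u_0\|$, and $f_1$ is supported in $\{5/8\le|x|\le1\}$.

We claim that $\|f_2\|_{H^N}\lesssim\|u^\sharp\|_{L^2(B_1)}$. For the first term of $f_2$ this holds because $(1-\zeta)K_h$ is bounded in $H^N$ and $\|u_0\|_{L^1}\lesssim\|u_0\|$. For the second term we use $\|X_hu_\infty\|_{L^2(B_1)}\le\|X_hu\|_{L^2(B_1)}+\|u_0\|$ and, for $\beta\ne0$,
\[
\sup_{B_{7/8}}|\partial^\beta X_hu_\infty|\lesssim\int_{|y|\ge1}|y|^{-d-1}|u(y)|\dd y\lesssim\inf_{B_1}\mathsf Mu .
\]

By \eqref{cut}, $u=G_\Gamma f_1+G_\Gamma f_2$ on $B_{3/4}$. Lemma \ref{lem-off} bounds $\partial_v^NG_\Gamma f_1$ on $B_{1/2}$, and Lemma \ref{lem-basic} bounds $\partial_v^NG_\Gamma f_2=G_\Gamma\partial_v^Nf_2$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-loc}}

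\begin{proof}[Proof of Theorem \ref{thm-loc}]
We begin with the singular values. The range of $\Delta$ consists of $\Omega$-solutions in $O$, and $\|\Delta\|\preceq s^{-1}$. It suffices to show that the map $u\mapsto\phi u$ on the space of these solutions has singular values $\preceq s^{-d-1}j^{-N}$. By a partition of unity we may assume that $\Omega$ is a Lipschitz cone. Adding hyperplanes to its defining family $\cH$, we may also assume that $\cH$ has rank $d$.

Let $J\ge2$ be an integer and $r:=J^{-Nd/\sigma}$. The set $Z$ of points of $\supp\phi$ within distance $r$ of $\bigcup\cH$ has measure $\lesssim r$. Split $\phi u$ at the frequency $r^{-1/d}$, and estimate the low-frequency part in $L^\infty$ and the high-frequency part in $L^2$. Together with Lemma \ref{lem-sob}, this gives
\[
\|\phi u\|_{L^2(Z)}\lesssim r^{\sigma/d}\|\phi u\|_{H^\sigma}\preceq s^{-1}J^{-N}\|u\| .
\]

The rest of $\supp\phi$ is covered by $\lesssim|\log r|^d\lesssim\theta^{-d}J$ cells. Divide each of them into $J^d$ equal boxes in its coordinates $y$, and require $\phi u$ to be orthogonal on each box to the polynomials of degree less than $N$. These are at most $C\theta^{-d}J^{d+1}$ linear conditions on $u$. If they hold, Poincar\'e's inequality and \eqref{cells} yield
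\[
\|\phi u\|_{L^2(\R^d\setminus Z)}\preceq s^{-d-1}J^{-N}\|u\|.
\]
By the min-max principle, the singular values with index above $C\theta^{-d}J^{d+1}$ are $\preceq s^{-d-1}J^{-N}$. All singular values are at most $\|\phi\|_\infty$. Hence the $j$th one is $\preceq s^{-d-1}j^{-N/(d+1)}$. Since $N$ is arbitrary, the first bound follows.

For the second bound, note that $\Omega_1\subseteq\Omega_2$ implies
\[
G_{\Omega_2}(X_h-z)G_{\Omega_1}=G_{\Omega_1}=G_{\Omega_1}(X_h-z)G_{\Omega_2}.
\]
Consequently
\begin{equation}\label{square}
G_{\Omega_2}-G_{\Omega_1}=(G_{\Omega_2}-G_{\Omega_1})(X_h-z)(G_{\Omega_2}-G_{\Omega_1}).
\end{equation}
We write $\Delta=(G_{\Omega\cup\Omega'}-G_{\Omega'})-(G_{\Omega\cup\Omega'}-G_\Omega)$ and use \eqref{square} for both terms. Lemma \ref{lem-sob} applies to the left factor and to the adjoint of the right factor, which proves the bound.
\end{proof}

\section{Local asymptotic formula}\label{sec-local}

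\subsection{Expansion of the local density}
Let $b_1,b_2\in C_c^\infty(\R^d,\C^{n\times n})$ vanish at the origin, and put $\mathsf B_i:=\Op(b_i(h\,\cdot))$ for $h>0$. We let $z$ range over a set on which
\begin{equation}\label{hyp}
\|\mathsf B_1G^h_\Omega\mathsf B_2\|\preceq s^{-\epsilon}\qquad\text{for every }\epsilon>0,
\end{equation}
uniformly in $h$ and $\Omega$. For the symbols \eqref{b12} this is no restriction, by Lemma \ref{lem-basic}. For general symbols it holds if $z$ is kept fixed.

The operator in \eqref{hyp} has a smooth kernel, and we define the \emph{local density}
\[
\rho_\Omega^h(x):=\tr_{\C^n}(\mathsf B_1G_\Omega^h\mathsf B_2)(x,x).
\]
It is covariant under translations and satisfies $\rho^{rh}_{r\Omega}(rx)=r^{-d}\rho^h_\Omega(x)$. The operator involves only momenta $|\xi|\lesssim1/h$, and the $b_i$ have rapidly decaying Fourier transforms. Therefore
\begin{equation}\label{rho-bound}
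|\rho_\Omega^h(x)|\preceq h^{-d}\min\big\{s^{-\epsilon},\ s^{-1}(1+\dist(x,\Omega)/h)^{-N}\big\}
\end{equation}
for all $\epsilon>0$ and $N\in\N$. We set $\delta:=\lambda^2\theta/\pi\in(0,\lambda^2]$.

\begin{lem}\label{lem-rho}
Let $\Omega$ and $\Omega'$ be Lipschitz polyhedral sets which coincide in the open set $O$, and let $U\subset O$ be compact. Then
\[
\int_U|\rho^h_\Omega-\rho^h_{\Omega'}|\dd x\preceq s^{-3\lambda}h^\delta,\qquad 0<h\le1 .
\]
\end{lem}

\begin{proof}
Choose $\phi_0,\phi\in C_c^\infty(O)$ with $\phi_0=1$ on $U$ and $\phi=1$ near $\supp\phi_0$. It suffices to bound the trace norm of $Y:=\phi_0\mathsf B_1\Delta\mathsf B_2\phi_0$. The operators $\phi_0\mathsf B_1(1-\phi)$ and $\phi_0\mathsf B_2^*(1-\phi)$ map $L^2$ into every Sobolev space with norm $O(h)$, and their ranges consist of functions with support in a fixed compact set. Up to an operator with singular values $\preceq s^{-1}hj^{-N}$, we may thus replace $\Delta$ by $\phi\Delta\phi$ in $Y$.

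Since $b_i(0)=0$, we have $\|\mathsf B_1\|_{H^\sigma\to L^2}+\|\mathsf B_2\|_{L^2\to H^{-\sigma}}\lesssim h^\sigma$. Theorem \ref{thm-loc} and \eqref{hyp} now give the three bounds
\[
\mu_j(Y)\preceq s^{-2}h^{2\sigma},\qquad\mu_j(Y)\preceq s^{-d-2}j^{-N},\qquad\mu_j(Y)\preceq s^{-\epsilon}.
\]
We take their geometric mean with the weights $\lambda$, $\epsilon$ and $1-\lambda-\epsilon$. Here we choose $0<\epsilon<\min\{1-\lambda,\lambda/(d+3)\}$ and then $N\ge2/\epsilon$. The result is $\mu_j(Y)\preceq s^{-3\lambda}h^\delta j^{-2}$.
\end{proof}

This locality, together with scaling, determines the form of the expansion. The result resembles the local Euler--Maclaurin formula for polytopes \cite{BV}.

\begin{thm}\label{thm-density}
To every Lipschitz cone $\Gamma$ one can assign a polynomial $P_\Gamma$ of degree at most $k(\Gamma)$, independent of $h$ and $\lambda$ and with coefficients $\preceq s^{-3\lambda}$ in modulus, such that the following holds for $0<h\le1$. If $\Omega$ is a Lipschitz polyhedral set and $\phi$ is smooth with support in a fixed compact set, then
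\begin{equation}\label{dens}
\Big|\int\rho^h_\Omega\phi\dd x-\sum_\Gamma h^{-k(\Gamma)}\int_{F_\Gamma(\Omega)}P_\Gamma(h\nabla)\phi\dd S\Big|\preceq s^{-3\lambda}h^\delta\|\phi\|_{C^{d+1}}.
\end{equation}
If $\Lambda$ is a Lipschitz polytope, then
\begin{equation}\label{dens-total}
\Big|\tr[\mathsf B_1G_\Lambda^h\mathsf B_2]-\sum_\Gamma P_\Gamma(0)|F_\Gamma(\Lambda)|h^{-k(\Gamma)}\Big|\preceq s^{-3\lambda}h^\delta .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem-rho}, \eqref{dens} holds for $\Omega$ and for $\phi$ supported near a point $x$ as soon as it holds for the cone $\Gamma_x(\Omega)$. By a partition of unity it thus suffices to treat cones. We use descending induction on $k=k(\Gamma)$. If $k=d$, then $\rho_\Gamma^h=h^{-d}\rho^1_\Gamma$ is constant, and we set $P_\Gamma:=\rho^1_\Gamma$.

Let $k<d$ and $E:=E(\Gamma)$. The polynomials of all tangent cones $\Gamma'\ne\Gamma$ of $\Gamma$ are already defined. Put
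\[
\mathcal R^h(\phi):=\int\rho_\Gamma^h\phi\dd x-\sum_{\Gamma'\ne\Gamma}h^{-k(\Gamma')}\int_{F_{\Gamma'}(\Gamma)}P_{\Gamma'}(h\nabla)\phi\dd S .
\]
By the induction hypothesis, $\mathcal R^h$ obeys the bound in \eqref{dens} on compact sets disjoint from $E$. It is invariant under translations along $E$, and $\mathcal R^h(\phi)=\mathcal R^1(\phi(h\,\cdot))$. Hence there is a distribution $\mathsf r$ on $E^\perp$ such that
\begin{equation}\label{reduce}
\mathcal R^h(\phi)=h^{-k}\,\mathsf r\big(f(h\,\cdot)\big),\qquad f(y):=\int_E\phi(x'+y)\dd x'.
\end{equation}

Let $\zeta_0\in C_c^\infty(E^\perp)$ be radial, supported in $\{|y|\le2\}$ and equal to $1$ on $\{|y|\le1\}$. For $j\ge1$ put $\zeta_j:=\zeta_0(2^{-j}\cdot)-\zeta_0(2^{1-j}\cdot)$. For smooth $F$ on $E^\perp$ we then have
\begin{equation}\label{shell}
|\mathsf r(\zeta_jF)|\preceq s^{-3\lambda}\,2^{-j(k+\delta)}\,\|(\zeta_jF)(2^j\cdot)\|_{C^{d+1}}.
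\end{equation}
For $j\ge1$ this is the bound away from $E$ with $h=2^{-j}$. For $j=0$ it follows from \eqref{rho-bound} and the bounds on the $P_{\Gamma'}$. Since $1/\delta\preceq1$, the moments $\mathsf m_\beta:=\sum_j\mathsf r(\zeta_jy^\beta)$ exist for $|\beta|\le k$ and satisfy $|\mathsf m_\beta|\preceq s^{-3\lambda}$. In orthonormal coordinates on $E^\perp$ we define
\[
P_\Gamma(\nabla):=\sum_{|\beta|\le k}\frac{\mathsf m_\beta}{\beta!}\,\partial_y^\beta .
\]

Let $\tilde f$ be the difference between $f$ and its Taylor polynomial of degree $k$ at $0$. By \eqref{reduce}, the left-hand side of \eqref{dens} for $\Omega=\Gamma$ equals $h^{-k}|\sum_j\mathsf r(\zeta_j\tilde f(h\,\cdot))|$. As $f$ is supported in a fixed ball, Taylor's theorem gives
\[
\|\zeta_j(2^j\cdot)\tilde f(2^jh\,\cdot)\|_{C^{d+1}}\lesssim\min\{(2^jh)^{k+1},(2^jh)^k\}\,\|\phi\|_{C^{d+1}}.
\]
We insert this into \eqref{shell} and use
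\[
\sum_{j\ge0}2^{-j\delta}\min\{2^jh,1\}\lesssim\Big(\frac1{1-\delta}+\frac1\delta\Big)h^\delta\preceq h^\delta .
\]
This proves \eqref{dens}.

For \eqref{dens-total}, note that $\mathsf B_1\one_\Lambda$ and $\one_\Lambda\mathsf B_2$ are Hilbert--Schmidt operators, so the trace equals $\int\rho^h_\Lambda\dd x$. We apply \eqref{dens} with $\phi=1$ on the $1$-neighbourhood of $\Lambda$. The integral of $(1-\phi)\rho_\Lambda^h$ is $\preceq s^{-2\lambda}h$ in modulus, by a geometric mean of the two bounds in \eqref{rho-bound}.
\end{proof}

The coefficients of $P_\Gamma$ are iterated limits of expressions which are continuous in $z$, so they are measurable in $z$. The same applies to a parameter on which $\psi$ depends continuously. For the symbols \eqref{b12} we write
\[
c(\Gamma;z):=P_\Gamma(0),\qquad c_k(\Lambda;z):=\sum_{k(\Gamma)=k}c(\Gamma;z)|F_\Gamma(\Lambda)| .
\]
By \eqref{rot} and the construction, $c(\Gamma;z)$ does not change if $\Gamma$ is rotated.

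\subsection{Asymptotics of determinants}
For $z\notin[0,1]$ let $g_z(t):=\log(1-t/z)$, with the principal branch. Then $g_z(0)=0$ and $g_z'(t)=1/(t-z)$. By \eqref{sector}, for $0<\epsilon<1$,
\begin{equation}\label{gz}
|g_z(t)|\le\int_0^t\frac{\mathrm dt'}{|t'-z|}\preceq s^{-\epsilon}\int_0^tp(t')^{\epsilon-1}\dd t'\lesssim s^{-\epsilon}t^\epsilon,\qquad t\in[0,1].
\end{equation}

\begin{prop}\label{prop-det}
Let $\Lambda$ be a Lipschitz polytope. For $L\ge1$,
\[
\tr g_z(T^{1/L}_\Lambda)=\sum_{k=1}^d\frac{c_k(\Lambda;z)}kL^k+c_0(\Lambda;z)\log L+c_*(\Lambda;z)+R(L,z),
\]
where $|c_k|+|c_*|\preceq s^{-3\lambda}$ and $|R(L,z)|\preceq s^{-3\lambda}L^{-\delta}$. The coefficient $c_0(\Lambda;z)$ does not depend on $\psi$.
\end{prop}

\begin{proof}
Since $\|\one_\Lambda\Op(a)\one_\Lambda\|_1\lesssim\|a\|_{L^1}$, the operator $T_\Lambda^{1/L}$ is continuously differentiable in $L$ with respect to the trace norm. With $h=1/L$ and the symbols \eqref{b12} we have $L\partial_LX_{1/L}=\mathsf B_2\mathsf B_1$. Hence, by \eqref{dens-total},
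\[
L\partial_L\tr g_z(T_\Lambda^{1/L})=\tr[\mathsf B_1G_\Lambda^h\mathsf B_2]=\sum_{k=0}^dc_k(\Lambda;z)L^k+R'(L),\qquad|R'(L)|\preceq s^{-3\lambda}L^{-\delta}.
\]
We integrate from $1$ to $L$ against $\mathrm dL/L$. This gives the expansion with
\[
c_*=\tr g_z(T^1_\Lambda)-\sum_{k=1}^d\frac{c_k}k+\int_1^\infty R'(l)\frac{\mathrm dl}l,\qquad R(L,z)=-\int_L^\infty R'(l)\frac{\mathrm dl}l .
\]
The bounds follow from $1/\delta\preceq1$, from \eqref{gz} and from $\tr[(T^1_\Lambda)^\epsilon]<\infty$.

Now fix $z$ and two regularisations $\psi_0,\psi_1$. Each $\psi_t:=(1-t)\psi_0+t\psi_1$, $t\in[0,1]$, is a regularisation, and all our constants are uniform in $t$. The difference $\psi_1-\psi_0$ vanishes to infinite order at the origin. We may therefore take $b_1:=|\xi|^{-2}(\psi_1-\psi_0)\cD$ and $b_2:=|\xi|^2\zeta$, where $\zeta\in C_c^\infty(\R^d)$ equals $1$ on $\supp b_1$.

For the operators built from $\psi_t$ we then have $\partial_t\tr g_z(T^h_\Lambda)=\tr[\mathsf B_1G^h_\Lambda\mathsf B_2]$. By \eqref{dens-total} this is a polynomial in $L$ with bounded coefficients, up to an error $O(L^{-\delta})$ which is uniform in $t$. Integrating over $t$, we see that the traces for $\psi_0$ and $\psi_1$ differ by a polynomial plus $o(1)$. Their logarithmic coefficients therefore agree.
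\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
We pass to general test functions with a version of the Dynkin--Helffer--Sj\"ostrand formula, cf.\ \cite[Ch.~2]{Dav}, which is adapted to the end points of the spectrum. On the set $\Sigma:=\{z=x+\ii y:0<x<1,\ 0<|y|\le p(x)\}$ we have
\begin{equation}\label{lens}
s\asymp p(x),\qquad\theta=\arctan\frac{|y|}x+\arctan\frac{|y|}{1-x}\asymp\frac{|y|}{p(x)} .
\end{equation}

\begin{lem}\label{lem-HS}
Let $r>-1$, and let $f\in C^\infty((0,1))$ satisfy $|f^{(j)}|\le C_jp^{r-j}$ for all $j\ge0$. Then there is a function $\nu$ on $\Sigma$ with $|\nu(z)|\le C'_Np(x)^{r-1}\theta^N$ for every $N$ and
\[
f(t)=\int_\Sigma\frac{\nu(z)}{t-z}\dd x\dd y,\qquad0<t<1 .
\]
If $f$ extends holomorphically to $\{|y|<c\,p(x)\}$ with $|f(z)|\le Cp(x)^r$, then $\nu$ can be chosen such that $\theta$ is bounded away from zero where $\nu\neq0$.
\end{lem}

\begin{proof}
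Let $\zeta\in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$. For an increasing sequence $M_j\ge1$ put
\[
\tilde f(z):=\sum_{j\ge0}\zeta\Big(\frac{M_jy}{p(x)}\Big)f^{(j)}(x)\frac{(\ii y)^j}{j!}.
\]
Write $\kappa:=|y|/p(x)$. After the usual telescoping, $\bar\partial\tilde f$ is a series whose $j$th term is supported in $\{1/(2M_{j+1})\le\kappa\le1/M_j\}$ and is bounded by $C_j''M_jp^{r-1}\kappa^j$. If $M_j$ grows fast enough, it follows that $|\tilde f|\lesssim p^r$ and $|\bar\partial\tilde f|\lesssim p^{r-1}\kappa^N$ for every $N$.

We apply the Cauchy--Pompeiu formula outside two discs of radius $\epsilon$ about $0$ and $1$. Their boundaries contribute $O(\epsilon^{r+1})$. The claim follows with $\nu:=\pi^{-1}\bar\partial\tilde f$. In the holomorphic case we use $\tilde f(z):=\zeta(M_0y/p(x))f(z)$ with $M_0$ large instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
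By dilation, the trace in \eqref{main} equals $\tr g(T_\Lambda^{1/L})$. Apply Lemma \ref{lem-HS} to $f=g'$ with $r=q-1$, and choose $\lambda:=q/4$. By \eqref{lens},
\begin{equation}\label{nu-int}
\int_\Sigma\theta^{-M}s^{-3\lambda}|\nu(z)|\dd x\dd y\lesssim\int_0^1p(x)^{q-1-3\lambda}\dd x<\infty\qquad\text{for every }M .
\end{equation}
By \eqref{gz} and Fubini's theorem, $g(t)=\int_\Sigma g_z(t)\nu(z)\dd x\dd y$ on $[0,1]$, and this identity may be summed over the eigenvalues of $T^{1/L}_\Lambda$. We can thus integrate Proposition \ref{prop-det} against $\nu$. All coefficients are integrable by \eqref{nu-int}. Since
\[
L^{-\delta}=e^{-\lambda^2\theta\log L/\pi}\lesssim(\theta\log L)^{-N},
\]
we obtain \eqref{main} with (i). If $g\in\cG_{\rm an}$, then $\delta$ is bounded away from zero where $\nu\ne0$, which gives (ii).

If $g$ is holomorphic near the disc $\{|z|\le R_0\}$, $R_0>1$, and $g(0)=0$, we can use instead
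\begin{equation}\label{contour}
g(t)=-\frac1{2\pi\ii}\oint_{|z|=R_0}g'(z)g_z(t)\dd z .
\end{equation}
For entire $g$ we take $R_0$ large and $\lambda$ close to $1$. Then $\delta$ is as close to $1$ as we wish on the whole contour, which gives (iii). The coefficients in \eqref{main} are unique, so they do not depend on the representation used.

Finally, \eqref{structure} holds with
\[
a(\Gamma;g,\psi):=\frac1{k(\Gamma)}\int_\Sigma c(\Gamma;z)\nu(z)\dd x\dd y,\qquad\mathfrak w(\Gamma;g):=\int_\Sigma c(\Gamma;z)\nu(z)\dd x\dd y .
\]
In the second formula we compute $c(\Gamma;z)$ with one reference regularisation, fixed once and for all. This is permitted because $c_0(\Lambda;z)$ is independent of $\psi$ for every $\Lambda$.
\end{proof}

\section{The coefficient of the logarithmic term}\label{sec-coeff}

\subsection{Proof of Theorem \ref{thm-cube}}
We first show that the regularisation can be removed in localised differences.

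\begin{lem}\label{lem-limit}
Let $g\in\cG$, and let $\Omega,\Omega',O,\phi$ be as in Theorem \ref{thm-loc}. Then the operator
\[
\phi\big(g(T^h_\Omega)-g(T^h_{\Omega'})\big)\phi
\]
is bounded in trace norm uniformly in $h\ge0$, and it is continuous in trace norm at $h=0$. If $\Omega=\R^d$, it has a smooth kernel.
\end{lem}

\begin{proof}
The operator vanishes for linear $g$, so we may assume that $g(1)=0$. Then Lemma \ref{lem-HS} applies to $f=g$ with $r=q$. For $\epsilon<q$ and every $M$, the function $\theta^{-M}s^{-1-\epsilon}\nu$ is integrable. In particular the representation extends to $t=0$ and $t=1$, and our operator equals $\int_\Sigma\phi\Delta\phi\,\nu\dd x\dd y$. A geometric mean of $\|\Delta\|\preceq s^{-1}$ and the first bound of Theorem \ref{thm-loc} gives
\begin{equation}\label{dom}
\mu_j(\phi\Delta\phi)\preceq s^{-1-\epsilon}j^{-2}.
\end{equation}
This proves the uniform bound.

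For fixed $z$, the operator $\Delta$ is strongly continuous at $h=0$, because $X_h$ is. By the second bound of Theorem \ref{thm-loc} and Rellich's compactness theorem, $\phi\Delta\phi$ is then norm continuous at $h=0$. By \eqref{dom} and dominated convergence, the integral is continuous in trace norm.

If $\Omega=\R^d$, then Proposition \ref{prop-tan} for $m=0$ and \eqref{square} yield $\|\phi\Delta\phi\|_{H^{-N}\to H^N}\preceq s^{-4}$ for every $N$. Interpolation with $\|\Delta\|\preceq s^{-1}$ improves this to $s^{-1-\epsilon}$, again for every $N$. Hence the integral maps $H^{-N}$ to $H^N$ for all $N$ and has a smooth kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cube}]
Let $Y^h:=\sum_\cM(-1)^{|\cM|}g(T^h_{H_\cM})$, so that $Y^0=\Op(\cD)_g$. All the sets $H_\cM$ coincide with $\R^d$ in $(0,\infty)^d$, and the signs add up to zero. By Lemma \ref{lem-limit}, $K_g$ is smooth there. By dilation invariance it is homogeneous of degree $-d$. We abbreviate $\tr_UY:=\tr[\one_UY\one_U]$ and $W:=W((0,2)^d;g)$.

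For $a\in\{1,2\}^d$ consider the box $\Lambda^a:=\prod_j(0,2a_j)$ with the weight $\varepsilon_a:=\prod_j\varepsilon(a_j)$, where $\varepsilon(1):=2$ and $\varepsilon(2):=-1$. These boxes have the same tangent cones. The measure of a face of positive dimension is a non-empty product of distinct side lengths. Since $\varepsilon(1)+2\varepsilon(2)=0$ and $\varepsilon(1)+\varepsilon(2)=1$, Theorem \ref{thm-main} gives
\begin{equation}\label{boxes}
\sum_a\varepsilon_a\tr g(T^h_{\Lambda^a})=W\log(1/h)+O(1).
\end{equation}

Tile each box by unit cubes. Near each of them the box coincides with a product of half-lines and lines. By Lemma \ref{lem-limit}, replacing the box by this product changes the trace over the unit cube by $O(1)$. In direction $j$ there is one unit interval at each end, and there are $2a_j-2$ inner ones. After summation with the weights, each end is counted once and an inner interval is counted $-2$ times. Each direction thus contributes
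\[
(\text{left end}-\text{inner})+(\text{right end}-\text{inner}).
\]
Multiplying out gives one alternating sum for each of the $2^d$ vertices. The rotations of a cube act transitively on its vertices, so these sums are equal. Hence \eqref{boxes} becomes
\begin{equation}\label{vertex}
2^d\tr_{[0,1]^d}Y^h=W\log(1/h)+O(1).
\end{equation}

The shell $[0,2]^d\setminus[0,1]^d$ consists of $2^d-1$ unit cubes $U$. Let $I(h):=\sum_U\tr_UY^h$. On each $U$ some coordinate satisfies $x_l\ge1$, so $H_\cM$ and $H_{\cM\cup\{l\}}$ coincide near $U$. Pairing these terms and using Lemma \ref{lem-limit}, we see that $\one_UY^0\one_U$ is trace class and that $I(h)\to I(0)$ as $h\to0$. By homogeneity,
\[
I(0)=\int_{[0,2]^d\setminus[0,1]^d}\tr_{\C^n}K_g(x,x)\dd x=\log2\int_{S^{d-1}_+}\tr_{\C^n}K_g(y,y)\dd y,
\]
and the integrals converge absolutely. For $h=2^{-J}$ we decompose $[0,1]^d$ into $[0,h]^d$ and $J$ dyadic shells. Rescaling each piece gives
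\[
\tr_{[0,1]^d}Y^h=\tr_{[0,1]^d}Y^1+\sum_{i=0}^{J-1}I(2^{-i})=J\,I(0)+o(J).
\]
Comparison with \eqref{vertex} proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sign}}
We use two ideas from the physics literature. The entropy is an integral of determinants with real spectral parameter \cite{CHL}, and strong subadditivity constrains the sign of the corner function \cite{HT,CHL}. Here subadditivity takes the form of Koteljanskii's inequality
\begin{equation}\label{kot}
\det M_{I}\,\det M_{J}\ge\det M_{I\cap J}\,\det M_{I\cup J}
\end{equation}
for the principal submatrices of a positive definite matrix \cite[Sec.~7.8]{HJ}. By finite-rank approximation it extends to positive invertible operators which differ from the identity by a trace-class operator.

Let $d=2$. The tangent cone at a vertex is a sector. We write $c(\vartheta;z)$ for the coefficient of a sector of angle $\vartheta$, computed with the reference regularisation, and put
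\[
\mathfrak b(\vartheta;z):=-c(\vartheta;z)-c(2\pi-\vartheta;z).
\]

\begin{lem}\label{lem-pos}
Let $\vartheta\in(0,2\pi)\setminus\{\pi\}$. Then $\mathfrak b(\vartheta;-r)\ge0$ for all $r>0$, and $r^2\mathfrak b(\vartheta;-r)$ has a finite, strictly positive limit as $r\to\infty$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\vartheta<\pi$. Choose $l>|\cot\vartheta|$ and let
\[
\Lambda^1:=\{x:|x_2|<1,\ |x_1|<l+x_2\cot\vartheta\},\qquad\Lambda^2:=(-3l,3l)\times(-2,0).
\]
The boundaries cross at the two points $(\pm l,0)$. There $\Lambda^1\cap\Lambda^2$ has the angle $\vartheta$ and $\Lambda^1\cup\Lambda^2$ has the angle $2\pi-\vartheta$. With $h=1/L$ put
\[
I_L(g):=\tr g(T^h_{\Lambda^1})+\tr g(T^h_{\Lambda^2})-\tr g(T^h_{\Lambda^1\cap\Lambda^2})-\tr g(T^h_{\Lambda^1\cup\Lambda^2}).
\]
In Proposition \ref{prop-det} the contributions of the areas, of the edges and of all other vertices cancel. Hence $I_L(g_z)=2\mathfrak b(\vartheta;z)\log L+O(1)$. By \eqref{kot} for the operator $1+X_h/r$ we have $I_L(g_{-r})\ge0$. This proves the first claim.

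If $g$ is holomorphic near $\{|z|\le2\}$ and $g(0)=0$, then by \eqref{contour} the limit $I(g):=\lim_{L\to\infty} I_L(g)/\log L$ exists, and $|I(g)|\le C\max_{|z|=2}|g'(z)|$. Clearly $I(t)=0$. Expanding $g_{-r}(t)=\log(1+t/r)$, we find
\[
2\mathfrak b(\vartheta;-r)=-\frac{I(t^2)}{2r^2}+O(r^{-3}).
\]
Moreover,
\[
I_L(t^2)=-2\big\|\one_{L(\Lambda^1\setminus\Lambda^2)}X_1\one_{L(\Lambda^2\setminus\Lambda^1)}\big\|_2^2 .
\]
The symbol $(1-\psi)\cD$ is smooth and of order zero, so $K_1-K_0$ decays rapidly at infinity. Away from the origin, $K_0(x)$ is a non-zero multiple of $|x|^{-3}\sum_j\alpha_jx_j$. Thus $|K_1(x)|\ge c|x|^{-2}$ for large $|x|$. The two sets in the last display contain opposite sectors with a common apex and radius of order $L$. Every sufficiently large dyadic annulus about the apex, up to this radius, contributes at least a fixed positive amount to the squared norm. Hence $I(t^2)<0$.
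\end{proof}

For a pure state, a region and its complement have the same entropy. The regularisation destroys this symmetry, but the following form of it survives.

\begin{lem}\label{lem-dual}
For every Lipschitz polygon $\Lambda$ and every $r>0$,
\[
c_0(\Lambda;-r)+c_0(\Lambda;1+r)=-\sum_{V\ \mathrm{vertex}}\mathfrak b(\vartheta_V;-r).
\]
\end{lem}

\begin{proof}
Let $\psi$ be the reference regularisation and $M:=1+X_h/r$. The function $\tilde\psi:=(1+r)\psi/(r+\psi)$ is again a regularisation. We mark the operators built from it by a tilde. Since $\cD(\xi)$ is a projection,
\[
M^{-1}=1-\tilde X_h/(1+r).
\]
Let $Q$ be an open square containing $\overline\Lambda$, and let $M_Q$ be the compression of $M$ to $L^2(Q)\otimes\C^n$. The Schur complement formula gives
\[
\det M_{Q\setminus\overline\Lambda}=\det M_Q\cdot\det\big(\one_\Lambda M_Q^{-1}\one_\Lambda\big),
\]
where the last determinant is taken on $L^2(\Lambda)\otimes\C^n$. On this space, both $\one_\Lambda M_Q^{-1}\one_\Lambda$ and $\one_\Lambda M^{-1}\one_\Lambda$ are bounded from below by $r/(1+r)$. Their difference is $r\one_\Lambda(G_Q-G_{\R^2})\one_\Lambda$ with $z=-r$. By Theorem \ref{thm-loc} it is bounded in trace norm, uniformly in $h$. Therefore
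\[
\tr g_{-r}(T^h_{Q\setminus\overline\Lambda})-\tr g_{-r}(T^h_Q)=\tr g_{1+r}(\tilde T^h_\Lambda)+O(1).
\]
We compare the logarithmic coefficients, which do not depend on the regularisation. This gives $\sum_Vc(2\pi-\vartheta_V;-r)=c_0(\Lambda;1+r)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sign}]
For $0<\gamma\le1$ we have
\begin{equation}\label{eta-rep}
\eta_\gamma(t)=\int_0^\infty\big(g_{-r}(t)+g_{1+r}(t)\big)\varpi_\gamma(r)\dd r,
\end{equation}
where $\varpi_1:=1$ and
\[
\varpi_\gamma(r):=\frac1{\pi(1-\gamma)}\frac{\mathrm d}{\mathrm dr}\arg\Big(1+e^{\ii\pi\gamma}\Big(\frac r{1+r}\Big)^{\gamma}\Big),\qquad\gamma<1 .
\]
For $\gamma=1$ this is checked by differentiation. For $\gamma<1$ the function $\eta_\gamma'$ is holomorphic outside the cuts $(-\infty,0]$ and $[1,\infty)$. It is $O(1/|z|)$ at infinity and has integrable singularities at $0$ and $1$. The derivative of \eqref{eta-rep} is Cauchy's formula for $\eta_\gamma'$ along these cuts. In both cases $0<\varpi_\gamma(r)\le Cr^{\gamma-1}$.

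The asymptotic expansions may be integrated over $r$. For $r\le3$ this follows from Proposition \ref{prop-det} with $3\lambda<\gamma$, since $\theta=\pi$ and $s=\min(1,r)$. For $r>3$ it follows from \eqref{contour} with $R_0=2$, since $g_{-r}'+g_{1+r}'=O(r^{-2})$ on that circle. With Lemma \ref{lem-dual} we obtain
\[
W(\Lambda;\eta_\gamma)=-\sum_{V\ \mathrm{vertex}}\mathfrak a_\gamma(\vartheta_V),\qquad\mathfrak a_\gamma(\vartheta):=\int_0^\infty\mathfrak b(\vartheta;-r)\varpi_\gamma(r)\dd r .
\]
The integral converges at $0$ by Theorem \ref{thm-density} and at infinity by Lemma \ref{lem-pos}. It is invariant under $\vartheta\mapsto2\pi-\vartheta$ by definition, and it is strictly positive by Lemma \ref{lem-pos}.
\end{proof}

\end{document}
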